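\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bee}{\mathbf{B}_{\mathrm{e},E}}
\newcommand{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
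\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Kum}{\operatorname{Kum}}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Monodromy groups of $B$-pairs]{On the monodromy groups of $B$-pairs and $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\mathbf{Q}_p$. We show that a linear algebraic group whose number of components is prime to $p$ is the monodromy group of a $\mathbf{B}_{\mathrm{e}}$-representation of $\operatorname{Gal}(\overline{\mathbf{Q}}_p/K)$ if and only if it is topologically generated by $[K:\mathbf{Q}_p]+1$ elements, and that every linear algebraic group is such a monodromy group over $K(\mu_{p^n})$ for $n$ large.
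\end{abstract}

\subjclass[2020]{11F80 (11S20; 12F12; 14G22; 14H30)}

\keywords{$B$-pair; $\mathbf{B}_e$-representation; trianguline representation; inverse Galois problem}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$, let $G_K=\Gal(\Qpbar/K)$, and let $\be$ be Fontaine's ring $\mathbf{B}_{\mathrm{cris}}^{\phi=1}$. A $p$-adic representation $V$ of $G_K$ gives rise to a semi-linear representation $\be\otimes_{\Qp}V$. This is the first component of the $B$-pair of $V$ \cite{Ber08}, or equivalently an equivariant bundle on the Fargues--Fontaine curve minus the point at infinity \cite{FF18}. The $\be$-representations of $G_K$ with coefficients in $\Qpbar$ form a Tannakian category, so that each of them has a \emph{monodromy group}, which is a linear algebraic group over $\Qpbar$. By the monodromy group of $V$, we mean that of $\be\otimes_{\Qp}V$. It can be much smaller than the Zariski closure of the image of $G_K$. Its invariants in a tensor construction $V'$ on $V$ are the crystalline periods $\dcris(V')^{\phi=1}$.

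The representation $V$ is trianguline in the sense of Colmez \cite{Col08} exactly when its monodromy group stabilizes a full flag (corollary 3.2 of \cite{BDM}). If $V$ is potentially trianguline, for instance if it is de Rham, then this group is solvable. Berger and Di Matteo proved in \cite{BDM} that for $K=\Qp$, the factors of a non-zero trianguline tensor product are potentially trianguline. Conti \cite{Con21} put this in a Tannakian setting and obtained analogues for Schur functors and isogenies, under conditions on the weights. These results concern solvable monodromy groups. In the other direction, Berger and Chenevier \cite{BC10} proved that some $2$-dimensional representations of $G_{\Qp}$ are not potentially trianguline.

This leaves the question of what lies beyond the trianguline representations: which groups are monodromy groups? We say that $G$ \emph{occurs over $K$} if it is the monodromy group of a $\be$-representation of $G_K$, and that $G$ is \emph{$n$-generated} if it has $n$ elements that generate a Zariski dense subgroup. Our main result is as follows.

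\begin{theoA}
A linear algebraic group $G$ over $\Qpbar$, such that $\pi_0(G)$ has order prime to $p$, occurs over $K$ if and only if it is $([K:\Qp]+1)$-generated.
\end{theoA}

The condition is the one that characterizes the Galois groups of regular singular differential equations on a complex elliptic curve with $[K:\Qp]$ punctures (compare \cite{TT79}). For example, $\mathbf{G}_a^n$ occurs if and only if $n\leq[K:\Qp]+1$, and every connected reductive group occurs over $\Qp$. So does every $2$-generated finite group of order prime to $p$, although $G_{\Qp}$ is prosolvable. When $p$ divides the order of $\pi_0(G)$, we do not determine the exact set of fields over which $G$ occurs, but we show that it is never empty.

\begin{theoB}
Every linear algebraic group over $\Qpbar$ occurs over $K(\mu_{p^n})$ for all sufficiently large $n$.
\end{theoB}

These groups are already found among ordinary $p$-adic representations.

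\begin{theoC}
\begin{enumerate}
\item If $G\subset\SL_n$ is an irreducible subgroup that occurs over $K$, then it is the monodromy group of an $n$-dimensional $p$-adic representation of $G_K$.
\item If $G$ is connected and reductive, there is a continuous map $\rho:G_K\to G(\Qpbar)$ such that $r\circ\rho$ has monodromy group $r(G)$ for every representation $r$ of $G$.
\end{enumerate}
\end{theoC}

For instance, if $p\geq7$, there is a $2$-dimensional representation $V$ of $G_{\Qp}$ with icosahedral monodromy. It is not potentially trianguline, and yet $\Sym^{12}V$ has a crystalline period.

Here is an outline of the proofs, which use $(\phi,\Gamma)$-modules over the Robba ring. Unipotent radicals are dealt with in \S\ref{seccoh}, by means of Liu's Euler characteristic formula and a lifting argument in the style of Kovacic \cite{Kov69}. Finite monodromy groups come from $(\phi,\Gamma)$-equivariant covers of an annulus, branched along the zeros of $t$. In \S\ref{sectame}, we construct a function on the annulus that is close enough to being $\Gamma$-invariant for tame covers of $\PP^1$ to pull back to equivariant covers. The converse uses the description of tame covers by graphs of groups, as in \cite{Sai97}. In \S\ref{secpatch}, we adapt Harbater's patching method \cite{Har87} to get all finite groups. In \S\ref{secred}, we deform an object with finite monodromy inside a reductive group $G$, and prove that a very general deformation has monodromy group $G$. The use of Baire's theorem there goes back to \cite{BC10}. The family is built by Kuranishi's method, which is also applied to $(\phi,\Gamma)$-modules in \cite{Mik26}.

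\section{Reminders on $\be$-representations and annuli}\label{secrem}

Let $d=[K:\Qp]$. We write $k$ for $\Qpbar$ when it serves as a field of coefficients. The letter $E$ denotes a finite extension of $\Qp$ inside $k$, which we enlarge whenever necessary, and $\bee=E\otimes_{\Qp}\be$. Algebraic groups are linear, and reductive groups need not be connected.

Consider the finite free $\bee$-modules on which $G_K$ acts continuously and semi-linearly. Their stable submodules are free and saturated, and $\bee^{G_K}=E$ (propositions 2.8 and 2.13 of \cite{BDM}). In the limit over $E$, they therefore form a Tannakian category $\CC_K$ over $k$. It is neutral by a theorem of Deligne (theorem 6.4.1 of \cite{Cou20}). We fix a fibre functor, and identify $\CC_K$ with the category of representations of an affine group scheme $\Pi_K$ over $k$. A group occurs over $K$ if and only if it is a quotient of $\Pi_K$.

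\begin{prop}\label{restr}
If $L/K$ is finite Galois, there is an exact sequence
\[ 1\to\Pi_L\to\Pi_K\to\Gal(L/K)\to1. \]
In particular, a potentially trianguline representation has a solvable monodromy group.
\end{prop}

\begin{proof}
The algebra of maps $\Gal(L/K)\to\bee$ is a $\Gal(L/K)$-torsor in $\CC_K$ whose only invariants are the constants. It thus defines a surjective map $\Pi_K\to\Gal(L/K)$. The modules over this algebra in $\CC_K$ are the representations of the kernel, and by induction they are also the objects of $\CC_L$. The last claim holds because $\Gal(L/K)$ is solvable.
\end{proof}

Let $K_\infty=\cup_nK_n$ be the cyclotomic $\Zp$-extension of $K$. Let $\Gamma=\Gal(K_\infty/K)\simeq\Zp$, with generator $\gamma$, and let $\Gamma_n=\Gal(K_\infty/K_n)$. Let $\RR$ be the Robba ring of $K_\infty$ with coefficients in $E$, that is the ring of invariants of $\Gal(K(\mu_{p^\infty})/K_\infty)$ in the ring $E\otimes_{\Qp}\mathbf{B}^\dagger_{\mathrm{rig},K}$ of \cite{Ber02}. By Galois descent, the $(\phi,\Gamma)$-modules over $\RR$ are the usual ones. The ideal generated by Fontaine's $t$ descends to $\RR$, and we still write $t$ for a generator of it.

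The category of $B$-pairs is equivalent to that of $(\phi,\Gamma)$-modules (\cite{Ber08} and \cite{Nak09}), and every $\bee$-representation is part of a $B$-pair (proposition 1.2 of \cite{BDM}). Hence the objects of $\CC_K$ are the modules $D[1/t]$, where $D$ is a $(\phi,\Gamma)$-module over $\RR$.

Let $F$ be the maximal unramified extension of $\Qp$ in $K_\infty$. For an interval $I$, let $A^I$ be the disjoint union, indexed by $\Hom(F,E)$, of copies of the rigid annulus $\{v_p(T)\in I\}$ over $E$. The ring $\RR$ is the union of the rings $\OO(A^{(0,r]})$, where $T$ lifts a uniformizer of the field of norms. We only consider small values of $r$, for which the following hold (see \cite{Ber02}).
\begin{enumerate}
\item The group $\Gamma$ acts on $A^I$ and preserves $|T|$. The map $\phi:A^I\to A^{pI}$ is finite \'etale of degree $p$, and $|\phi^*T/T^p-1|\leq|p|^{1/2}$.
\item The connected components are permuted by $\phi$ and $\Gamma$ through their actions on $F$. In particular, $\phi$ permutes them transitively.
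\item The zeros of $t$ are simple. They form a disjoint union $Z$ of finite sets $Z_n$, for $n\gg0$, with $Z_{n+1}=\phi^{-1}(Z_n)$. The set $Z_n$ lies on a circle $v_p(T)=s_n$, and it is isomorphic to $\Hom(K_n,k)$ as a $\Gamma$-set.
\end{enumerate}

Take $n$ large, a rational number $a$ with $a<s_n<pa$, and $I=[a,pa]$. We call $A^I$ a \emph{fundamental annulus}. Its boundary consists of $A^{\out}=A^{[a,a]}$ and $A^{\inn}=A^{[pa,pa]}$, and $\phi$ maps $A^{\out}$ onto $A^{\inn}$. Take a vector bundle $D^I$ on $A^I$, with a continuous action of $\Gamma$ and an equivariant isomorphism $\phi^*D^{\inn}\to D^{\out}$. Gluing its pullbacks by the powers of $\phi$ gives a $(\phi,\Gamma)$-module $D$. This functor is fully faithful, and any given $D$ is in its image if $a$ is small enough. The same holds without $\Gamma$, or with coefficients in an affinoid algebra (\S2.2 of \cite{KPX14}).

If $G$ is a finite group, a \emph{$G$-cover} is a normal curve $P$, finite and flat over a fundamental annulus, with a right action of $G$ that makes it a torsor outside $Z$, a continuous action of $\Gamma$, and an isomorphism $\phi^*P^{\inn}\to P^{\out}$, all of which commute. We say that $P$ is \emph{irreducible} if, for every $E$, the only open and closed subsets of $P$ that are compatible with $\phi$ and $\Gamma$ are $\emptyset$ and $P$.

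\begin{prop}\label{covers}
A finite group $G$ occurs over $K$ if and only if there is an irreducible $G$-cover.
\end{prop}

\begin{proof}
Maps $\Pi_K\to G$ correspond to algebras in $\CC_K$ that are $G$-torsors, and the surjective maps to the algebras with no invariant idempotent other than $0$ and $1$. A $G$-cover gives such an algebra by inverting $t$. Conversely, let $D[1/t]$ be such an algebra. For $m\gg0$, the module $\RR+t^mD$ is a subalgebra. Its normalization is contained in its dual for the trace form, and commutes with pullback by the \'etale map $\phi$. It is therefore a $(\phi,\Gamma)$-module, and it gives a $G$-cover. Finally, the idempotents of $D[1/t]$ lie in the normalization.
\end{proof}

\section{Cohomology of $\be$-representations}\label{seccoh}

In this section, we reduce our problem to the case of reductive groups. If $D$ is a $(\phi,\Gamma)$-module, let $H^i(D)$ be the cohomology of the Herr complex $D\to D\oplus D\to D$, whose second map is
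\[ \partial(x,y)=(\phi-1)y-(\gamma-1)x. \]
By \cite{Liu08}, these spaces are finite dimensional, their Euler characteristic is $-d\cdot\operatorname{rk}D$, and $H^2(D)$ is dual to $H^0(D^*(1))$. Let $\nabla=\log\gamma/\log\chi_{\mathrm{cyc}}(\gamma)$. The Sen weights of $D$ are the eigenvalues of $\nabla$ on $D/tD$. There are finitely many of them.

\begin{prop}\label{sen}
If $m\in\ZZ$ is not a Sen weight of $D$, the maps $H^i(t^{1-m}D)\to H^i(t^{-m}D)$ are bijective.
\end{prop}

\begin{proof}
The operator $\nabla$ is bijective on $t^{-m}D/t^{1-m}D$. It is a multiple of $\gamma-1$ in the distribution algebra of $\Gamma$, so that it also kills the cohomology of this module.
\end{proof}

If $M$ is a representation of an affine group scheme $\Lambda$, let $Z^1(\Lambda,M)$ be the space of algebraic $1$-cocycles.

\begin{theo}\label{euler}
If $M$ is a representation of $\Pi_K$, then $H^2(\Pi_K,M)=0$ and
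\[ \dim H^1(\Pi_K,M)=d\cdot\dim M+\dim H^0(\Pi_K,M). \]
Equivalently, $\dim Z^1(\Pi_K,M)=(d+1)\dim M$.
\end{theo}

\begin{proof}
Write $M$ as $D[1/t]$. For $i=0$ and $1$, the descriptions by morphisms and extensions show that $H^i(\Pi_K,M)=k\otimes_E\varinjlim_mH^i(t^{-m}D)$. This limit is stationary by proposition \ref{sen}. The spaces $H^0(t^mD^*(1))$ are finite dimensional, decrease with $m$ and have zero intersection, so that $H^2(t^{-m}D)=0$ for $m\gg0$. This gives the formula. It also shows that $H^1(\Pi_K,-)$ is right exact, since an exact sequence in $\CC_K$ comes from an exact sequence of $(\phi,\Gamma)$-modules. Hence $H^2(\Pi_K,-)$ preserves injections. As every class in $H^2(\Pi_K,M)$ dies in some representation containing $M$, we get $H^2(\Pi_K,M)=0$.
\end{proof}

\begin{coro}\label{unip}
Let $G$ be an algebraic group with unipotent radical $U$. Assume that $G/U$ occurs over $K$ and is $(d+1)$-generated. Then $G$ occurs over $K$ if and only if it is $(d+1)$-generated.
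\end{coro}

\begin{proof}
Let $\Lambda$ be either $\Pi_K$ or the proalgebraic completion of the free group on $d+1$ generators. In both cases, maps from $\Lambda$ lift along extensions by vector groups, and $\dim Z^1(\Lambda,M)=(d+1)\dim M$. If $G$ is a quotient of one of these two groups, then
\begin{equation}\label{zbound}
\dim Z^1(G,M)\leq(d+1)\dim M
\end{equation}
for every representation $M$ of $G$. It remains to show that \eqref{zbound} implies that $G$ is a quotient of both.

The group $U$ has a filtration whose graded pieces are irreducible representations of $G$. By induction, we can take an exact sequence $1\to M\to G_1\to G_2\to1$, where $G_1$ is a quotient of $G$ and $M$ is irreducible, along with a surjection $\Lambda\to G_2$. We need a surjective lift to $G_1$. Take any lift. If it is not surjective, its image meets $M$ trivially, and $G_1=M\rtimes G_2$. The lifts are then parameterized by $Z^1(\Lambda,M)$, and the non-surjective ones by the subspace $Z^1(G_2,M)$. The projection $G_1\to M$ is a cocycle that does not come from $G_2$, so that
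\[ \dim Z^1(G_2,M)<\dim Z^1(G_1,M)\leq(d+1)\dim M=\dim Z^1(\Lambda,M).\qedhere \]
\end{proof}

The following complement is used in \S\ref{secred}.

\begin{prop}\label{closedann}
If $H^2(D)=0$ and $a$ is small enough, then $\partial:D^{\out}\oplus D^I\to D^{\out}$ is surjective.
\end{prop}

\begin{proof}
Let $C_r$ be the complex $D^{(0,pr]}\to D^{(0,r]}\oplus D^{(0,pr]}\to D^{(0,r]}$. The restriction map $C_r\to C_{r/p}$ is homotopic to $\phi$. The map $\phi$ is injective, and its cokernel is acyclic for $r$ small, because $\gamma-1$ is then bijective on $(D^{(0,r]})^{\psi=0}$ (theorem 3.1.1 of \cite{KPX14}). Hence $H^2(C_a)=H^2(D)=0$. Now an element $x\in D^{\out}$ defines an extension of $\phi$-modules on $A^I$. This extends to $A^{(0,pa]}$, where it splits as an extension of vector bundles. Comparing the two splittings on $A^I$ gives $x\in D^{(0,a]}+(\phi-1)D^I$.
\end{proof}

\section{Finite groups of order prime to $p$}\label{sectame}

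In this section, $G$ is a finite group whose order $m$ is prime to $p$. Fix a primitive $m$-th root of unity $\zeta$. If $g\in G$, let $\Kum(g)$ be the $G$-torsor obtained from the $\mu_m$-torsor of $m$-th roots of $T$ via $\zeta\mapsto g$. Over a complete algebraically closed field, a $G$-torsor on a disc is trivial, and a $G$-torsor on an annulus or on a punctured disc is of the form $\Kum(g)$ (\S6.3 of \cite{Bk93}).

Write $\xi\sim\xi'$ if $\xi/\xi'$ is an analytic function with $|\xi/\xi'-1|<1$ everywhere. The binomial series then gives a canonical $m$-th root of $\xi/\xi'$. Fix a fundamental annulus $A^I$, containing $Z_n$. Let $\Gamma'=\Gal(K_\infty/KF)$ be the stabilizer of any of its components.

\begin{prop}\label{units}
If $\xi\neq0$ is a meromorphic function on a component $X$ of $A^I$, whose divisor is stable under $\Gamma'$, then $g^*\xi\sim\xi$ for all $g\in\Gamma'$.
\end{prop}

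\begin{proof}
The group $\OO(X)^\times/{\sim}$ is $T^{\ZZ}\times E^\times/(1+\mathfrak{m}_E)$. It is finitely generated and has no $p$-torsion, so that every homomorphism from $\Gamma'\simeq\Zp$ to it is trivial. Since $|g^*T|=|T|$, the class of $g^*T/T$ is that of a constant. Hence $g\mapsto g^*T/T$ is a homomorphism, and $g^*T\sim T$. The action of $\Gamma'$ on $\OO(X)^\times/{\sim}$ is therefore trivial, and $g\mapsto g^*\xi/\xi$ is a homomorphism as well.
\end{proof}

In particular, the binomial series defines a continuous action of $\Gamma'$ on each $\Kum(g)$, which we call the standard action. Let $\DD$ be the closed unit disc.

\begin{prop}\label{homot}
Let $X$ be a smooth rigid curve and let $P$ be a $G$-torsor on $X\times\DD$, with restriction $P_0$ to $X\times\{0\}$. There is a unique isomorphism $P_0\times\DD\to P$ that is the identity above $X\times\{0\}$.
\end{prop}

\begin{proof}
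Uniqueness holds because $\DD$ is connected, so that the question is \'etale local on $X$. Above each geometric point of the Berkovich space of $X$, the torsor $P$ is trivial. The idempotents that split it can be approximated by functions defined over an \'etale neighbourhood of this point, and an approximate idempotent is close to a true one. Hence $P$ is trivial, \'etale locally on $X$.
\end{proof}

Let $e$ and $f$ be the ramification index and the residue degree of $K$. The group $\Gamma$ has $f$ orbits on the components of $A^I$. Choose representatives $A_i$, for $i\in\ZZ/f\ZZ$, and maps $\phi_i\in\Gamma\cdot\phi$ such that $\phi_i(A_i^{\out})=A_{i+1}^{\inn}$. A $G$-cover amounts to $\Gamma'$-equivariant covers $P_i$ of the $A_i$, with equivariant isomorphisms $\phi_i^*P_{i+1}^{\inn}\to P_i^{\out}$. The group $\Gamma'/\Gamma_n$, whose order $N$ is a power of $p$, acts freely on $Z_n\cap A_i$, with $[KF:F]=e$ orbits.

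\begin{theo}\label{tamecons}
If $G$ is generated by $d+1$ elements, then it occurs over $K$.
\end{theo}

\begin{proof}
We have $d+1=f+f(e-1)+1$. Call the generators $\alpha_i$, $c_{i,j}$ and $h$, where $i\in\ZZ/f\ZZ$ and $1\leq j\leq e-1$. Let $h_0=h$, and $h_i=1$ if $i\neq0$. Define $\beta_i$ and $c_{i,e}$ by
\begin{equation}\label{rel}
\beta_i=h_i\alpha_{i+1}^ph_i^{-1}=\alpha_ic_{i,1}\cdots c_{i,e}.
\end{equation}
Let $G_i$ be the subgroup generated by $\alpha_i,c_{i,1},\hdots,c_{i,e}$.

We first construct a substitute for the quotient of $A_i$ by $\Gamma'$. Let $w=\prod_gg^*T$, where $g$ runs through a set of representatives of $\Gamma'/\Gamma_n$. Since $w\sim T^N$, it is a finite map of degree $N$ from $A_i$ onto the annulus $A'=\{v_p(w)\in N\cdot I\}$. The function $w$ is constant on each orbit of $\Gamma'$ in $Z_n\cap A_i$. Such an orbit has $N$ elements, so that it is a whole fibre of $w$, along which $w$ is \'etale. The set $\Xi_i=w(Z_n\cap A_i)$ therefore has $e$ elements, and by proposition \ref{units},
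\begin{equation}\label{close}
g^*w-s\sim w-s\quad\text{if $g\in\Gamma'$ and $s\in\Xi_i\cup\{0\}$.}
\end{equation}

By Riemann's existence theorem, there is a geometrically connected Galois cover $C_i\to\PP^1$ with group $G_i$, defined over $E$ for $E$ large, which is branched at most at $0$, $\Xi_i$ and $\infty$, with monodromies $\alpha_i$, $c_{i,j}$ and $\beta_i^{-1}$. The disc $v_p(w)\geq Npa$ contains no branch point other than $0$. Above it, $C_i$ is thus the $G_i$-torsor obtained from the $m$-th roots of $w$ via $\zeta\mapsto\alpha_i$. The same holds above $v_p(w)\leq Na$, with $\beta_i$ instead of $\alpha_i$. The restriction of $C_i$ to $A'$ is the complement of disjoint open discs in $C_i$, so that it is connected. The curve $w^*C_i$ is smooth and is branched only along $Z_n$. It is connected since $N$ and $|G_i|$ are coprime. Let $P_i=w^*C_i\times^{G_i}G$. Its components are indexed by $G_i\backslash G$. Since $w\sim T^N$, we have isomorphisms, coming from isomorphisms of $G_i$-torsors,
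\[ P_i^{\inn}=\Kum(\alpha_i^N)\quad\text{and}\quad P_i^{\out}=\Kum(\beta_i^N). \]

We now make $\Gamma'$ act on $P_i$. If $g\in\Gamma'$, let $w_x=w+x(g^*w-w)$ for $x\in\DD$. By \eqref{close}, this defines a map from $(A_i\setminus Z_n)\times\DD$ to the complement of $\Xi_i\cup\{0,\infty\}$. Applying proposition \ref{homot} to the pullback of $C_i$ and setting $x=1$, we get an isomorphism between $P_i$ and $g^*P_i$ outside $Z_n$. It extends over $Z_n$ by normality. On the two boundary circles, the isomorphism of proposition \ref{homot} is given by the canonical $m$-th root of $w_x/w$, so that we find the standard action of $g$ there. By the maximum principle, $\OO(P_i)$ embeds isometrically in $\OO(P_i^{\inn})\times\OO(P_i^{\out})$. Our isomorphisms therefore define a continuous action of $\Gamma'$.

We have $\phi_i^*T\sim cT^p$ for some constant $c$, which we can assume to be an $m$-th power. Hence $\phi_i^*P_{i+1}^{\inn}=\Kum(\alpha_{i+1}^{pN})$, with the standard action. By \eqref{rel}, left multiplication by $h_i$ on $G$ gives an equivariant isomorphism from this torsor to $P_i^{\out}$. We have constructed a $G$-cover.

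An open and closed subset of it is given by subsets $X_i\subset G$ with $G_iX_i=X_i$. It is compatible with $\phi$ if $X_i=h_iX_{i+1}$ for all $i$. The $X_i$ are then all equal, and stable under $h$ and all the $G_i$. These generate $G$, so that the cover is irreducible.
\end{proof}

\begin{theo}\label{tamenec}
If $G$ occurs over $K$, then it is generated by $d+1$ elements.
\end{theo}

\begin{proof}
Let $P$ be an irreducible $G$-cover. We extend scalars to $\mathbf{C}_p$ and use Berkovich spaces. Let $\Sigma_i\subset A_i$ be the finite tree spanned by $Z_n\cap A_i$ and the two points of the Shilov boundary, and let $\Sigma_i'$ be its preimage in $P_i$. The complement of $\Sigma_i$ is a disjoint union of open discs, above which $P_i$ is trivial, so that $\pi_0(P_i)=\pi_0(\Sigma_i')$. An open edge of $\Sigma_i$ is the skeleton of an annulus or of a punctured disc, above which $P_i$ is a Kummer torsor. Hence $\Sigma_i'$ is a finite graph, and the stabilizers in $G$ of its edges are cyclic. A vertex above a leaf of $\Sigma_i$ has the same stabilizer as its only edge.

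The stabilizer in $\Gamma'$ of a point of $\Sigma_i$ is pro-$p$, and it acts on the fibre by automorphisms of a transitive $G$-set. It therefore acts trivially. This shows that passing to $\Sigma_i'/\Gamma'$ does not change the stabilizers in $G$. We glue the trees $\Sigma_i/\Gamma'$ at their Shilov points using the $\phi_i$. The result is a graph $\GG$ with one cycle and $d$ leaves. Since $\phi_i$ has degree $p$, it induces a bijection on the fibres above the Shilov points, and the $\Sigma_i'/\Gamma'$ glue to a graph $\GG'$ with $\GG'/G=\GG$. This graph is connected because $P$ is irreducible.

Let $v'$ be a vertex of $\GG'$, whose image $v$ has edges $\epsilon_0,\hdots,\epsilon_r$ with $r\geq1$. We claim that there are edges at $v'$ lifting $\epsilon_1,\hdots,\epsilon_r$, whose stabilizers generate the stabilizer $G_{v'}$. This is clear at the Shilov points. Otherwise, lift $v'$ to $\Sigma_i'$. The residue curve $C$ at this point is a Galois cover of $\PP^1$ over $\overline{\mathbf{F}}_p$, with group $G_{v'}$. The closed points of $C$ are the tangent directions. The inertia group of a direction is the stabilizer of the corresponding edge of $\Sigma_i'$ if there is one, and is trivial if not. The stabilizer of our point in $\Gamma'$ acts on $C$ through a finite $p$-group $Q$ that commutes with $G_{v'}$. As the orders are coprime, $C/Q\to\PP^1/Q\simeq\PP^1$ is Galois with the same group and the same inertia groups. It is branched at most at the $r+1$ points given by the $\epsilon_j$. By Grothendieck's theorem (corollary XIII.2.12 of \cite{SGA1}), $G_{v'}$ is generated by $r+1$ inertia elements, one above each of these points, whose product is $1$. This proves the claim.

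Cut $\GG$ open at one of the Shilov points. We get a tree with $d+2$ leaves, and we take one of the $d$ old leaves as a root. We lift this tree to $\GG'$, starting from the root and using the claim at each vertex, with $\epsilon_0$ the edge towards the root. Let $\mathcal{T}$ be this lift. The lifts of the two new leaves are translates of each other by some $h\in G$. Let $G'$ be generated by $h$, the stabilizer of one of these two lifts, and the stabilizers of the lifts of the $d-1$ old leaves other than the root. The group $G'$ has $d+1$ generators. By induction from the leaves to the root, it contains the stabilizers of all the vertices of $\mathcal{T}$. The union of the $G'$-translates of $\mathcal{T}$ thus contains all the edges of $\GG'$ at each of its vertices, and it is equal to $\GG'$. Hence $G'$ is transitive on the fibre above the root, and $G'=G$.
\end{proof}

A finitely generated profinite group is determined, among all profinite groups, by its finite quotients (\S16.10 of \cite{FJ08}). We therefore get the following.

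\begin{coro}
The maximal prime-to-$p$ quotient of $\pi_0(\Pi_K)$ is the prime-to-$p$ completion of a free group on $d+1$ generators.
\end{coro}

\section{Arbitrary finite groups}\label{secpatch}

In this section, we show that every finite group occurs high enough in the cyclotomic tower. We obtain a Sylow $p$-subgroup from an extension of fields, and the rest from cyclic covers of small discs. If $\Omega$ is a closed disc with centre $z$ and radius $\lambda|z|$, where $\lambda<1$, we call $\lambda$ its relative radius.

\begin{prop}\label{discs}
If $\Omega$ is such a disc, centred at a point of $Z$, then for $j\gg0$ the components of $\phi^{-j}(\Omega)$ are closed discs that contain at least two points of $Z$.
\end{prop}

\begin{proof}
The map $\phi$ induces finite maps between the open discs of relative radius $1$. Each component of $\phi^{-1}(\Omega)$ is thus a closed disc, which maps onto $\Omega$ and so meets $Z$. If $|z-z'|=\delta|z|$ with $\delta<1$, the bound on $\phi^*T/T^p-1$ gives
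\[ |\phi(z)-\phi(z')|\leq\max(\delta^p,|p|^{1/2}\delta)\cdot|\phi(z)|. \]
The components of $\phi^{-1}(\Omega)$ therefore have relative radius at least $\min(\lambda^{1/p},|p|^{-1/2}\lambda)$. After finitely many steps, we can assume that $\lambda\geq|p|^{1/2}$. In this case $\phi^{-1}(\Omega)$ is defined by $|T^p-z|\leq\lambda|z|$. It is a single disc, and it contains the $p$ preimages of $z$.
\end{proof}

\begin{theo}\label{allfinite}
If $G$ is a finite group, then $G$ occurs over $K_n$ for all $n\gg0$.
\end{theo}

\begin{proof}
The group $G$ is generated by a Sylow $p$-subgroup $Q$ and elements $x_1,\hdots,x_r$ whose orders divide an integer $m$ prime to $p$. The absolute Galois group of $K_\infty$ is that of a local field of characteristic $p$ \cite{Win83}, so that its maximal pro-$p$ quotient is free of infinite rank. After replacing $K$ by some $K_n$, we can thus find a Galois extension $L/K$ with group $Q$ such that $\Gal(L_\infty/K)=Q\times\Gamma$. For the rest of the proof, $A$ and $Z$ are attached to $L$. The group $Q$ acts on $A$ by isometries, and freely on each $Z_n$. By Galois descent, a $G$-cover for $K$ is a $G$-cover for $L$ with a compatible action of $Q$.

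Choose $r$ points of some $Z_{n_0}$, in distinct orbits of $Q$, and small discs around them whose translates by $Q$ are pairwise disjoint. By proposition \ref{discs}, there are an integer $n$ and closed discs $\Omega_1,\hdots,\Omega_r$, such that the $q\Omega_i$ are pairwise disjoint and $\Omega_i$ contains two points $z_i\neq z_i'$ of $Z_n$. We enlarge the $\Omega_i$ slightly, so that the radius $R_i$ of $\Omega_i$ is greater than $|z_i-z_i'|$. We also replace $K$ and $L$ by $K_n$ and $L_n$. The group $\Gamma$ now fixes $z_i$ and $z_i'$, and it preserves the discs around them.

Let $A^I$ be a fundamental annulus containing the $\Omega_i$. Let $U$ be the complement in $A^I$ of the open discs $|T-z_i|<R_i$ and of their translates by $Q$. Above $U$, let $P=U\times G$, where $\phi$ and $\Gamma$ act through the first factor and $q(z,g)=(qz,qg)$ for $q\in Q$.

Let $\xi_i=(T-z_i)/(T-z_i')$, and let $C_i\to\Omega_i$ be the normal cover defined by $y^m=\xi_i$. It is connected since $\xi_i$ has a simple zero. We have $\xi_i\sim1$ on the circle $\Omega_i\cap U$, which gives a trivialization of $C_i$ there. If $g\in\Gamma$, then $g^*\xi_i/\xi_i$ is a unit on $\Omega_i$ that is $\sim1$ on this circle, and hence on $\Omega_i$. Its canonical $m$-th root defines a continuous action of $\Gamma$ on $C_i$ that respects the trivialization. Above $\Omega_i$, let $P$ be obtained from $C_i$ via the map $\mu_m\to G$ that sends a chosen generator to $x_i$, and glue it to $U\times G$ by the trivialization. Above $q\Omega_i$, define $P$ by transport of structure. This gives a $G$-cover for $K$.

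The intersection of $U$ with a component of $A^I$ is connected, and $\phi$ is transitive on the components. An open and closed subset of $P$ compatible with $\phi$ is therefore of the form $U\times X$ above $U$, with $X\subset G$. We have $x_iX=X$ since $C_i$ is connected. If the subset is stable under $Q$, then $QX=X$ as well, so that $X$ is $\emptyset$ or $G$. Hence the cover is irreducible. This argument does not involve $\Gamma$, and it applies over all the higher layers of $K_\infty/K$.
\end{proof}

\section{Reductive groups}\label{secred}

In this section, we prove the following theorem.

\begin{theo}\label{reductive}
Let $G$ be a reductive group and let $H\subset G$ be a finite subgroup that meets every component of $G$. If $H$ occurs over $K$, then so does $G$.
\end{theo}

We take $E$ such that $G$ is defined over $E$, with $G^0$ split and $H\subset G(E)$. Let $\lie=\Lie G$. We begin with two facts about subgroups. By a theorem of Borel and Tits \cite{BT71}, a closed subgroup of $G$ that is not reductive normalizes a proper parabolic subgroup of $G^0$.

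\begin{prop}\label{redgen}
If $n\geq2$ and $\pi_0(G)$ is $n$-generated, then $G$ is $n$-generated.
\end{prop}

\begin{proof}
If $G'\subset G$ is reductive, then $G/G'$ is affine, and it is a closed orbit in a representation of $G$. The closed orbits in a given representation have finitely many types \cite{Lun73}. The reductive subgroups and the normalizers of parabolic subgroups therefore fall into countably many conjugacy classes. If $G'$ is one of them and $\dim G'<\dim G$, the $n$-tuples contained in a conjugate of $G'$ form a set of dimension at most
\[ n\dim G'+\dim G/G'<n\dim G. \]
Since $k$ is uncountable, some lift of the generators of $\pi_0(G)$ avoids all these sets.
\end{proof}

\begin{prop}\label{tests}
There is a countable set of pairs $(M,Y)$ defined over $E$, where $M$ is a representation of $G$ and $Y\subset\PP(M)$ is a smooth closed $G$-stable subvariety, with the following property. If $G'\neq G$ is a closed subgroup that meets every component, then there are such a pair, a point $\ell\in Y(k)$ fixed by $G'$, and a map $T_\ell Y\to N$ to a non-zero representation of $G'$, such that the composite $\lie\to T_\ell Y\to N$ is surjective.
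\end{prop}

\begin{proof}
Suppose that $G'$ is reductive. By Chevalley's theorem, it is the stabilizer of a line $\ell$ in $k\otimes_EM$ for some $M$. We take $Y=\PP(M)$ and $N=\lie/\Lie G'$, which is a direct summand of $T_\ell Y$. If $G'$ is not reductive, it normalizes a proper parabolic subalgebra $\mathfrak{p}$, say of dimension $j$. We take $M=\wedge^j\lie$ and $\ell=\wedge^j\mathfrak{p}$. The orbit $Y=G\cdot\ell=G^0\cdot\ell$ is closed and defined over $E$, and we take $N=T_\ell Y=\lie/\mathfrak{p}$.
\end{proof}

Let $P$ be an irreducible $H$-cover, and let $\RR_P$ be the $(\phi,\Gamma)$-module defined by $\OO(P)$. If $M$ is an $E$-linear representation of $G$, let $D(M)=(M\otimes_E\RR_P)^H$. The object $D(M)[1/t]$ of $\CC_K$ is $M$, with $\Pi_K$ acting through $H$.

\begin{prop}\label{base}
If $m\geq0$, then $H^2(t^{-m}D(M))=0$ and the map $H^1(D(M))\to H^1(t^{-m}D(M))$ is bijective.
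\end{prop}

\begin{proof}
If the $H^2$ were not zero, then by duality $\bee(1)$ would be a quotient of $D(M)[1/t]$, and hence of finite order. This is impossible, as $\dcris(\Qp(j))^{\phi=1}=0$ for $j\neq0$. The operator $\nabla$ is a derivation of $\RR_P$. At a point of $P$ above $Z$, with ramification index $b$, the function $t$ vanishes to order $b$, so that $\nabla$ acts by $1/b$ on the cotangent space. The Sen weights of $\RR_P$, and hence those of $D(M)$, are thus of the form $j/b$ with $0\leq j<b$. We conclude by proposition \ref{sen}.
\end{proof}

We now deform the functor $D$. Choose cocycles $(x_i,y_i)$ that give a basis of $H^1(D(\lie))$. Choose a fundamental annulus on which they are defined, and for which proposition \ref{closedann} applies to $D(\lie)$. The surjection $\partial$ of $E$-Banach spaces has a continuous linear section $\sigma$.

An element $y\in D(\lie)^I$ is an $H$-equivariant map $P\to\lie$. If it is small, then $\exp(y)$ is an $H$-equivariant map $P\to G$, which acts on all the $D(M)^I$. The same holds on $A^{\out}$. Given small elements $x\in D(\lie)^{\out}$ and $y\in D(\lie)^I$, the operators $\exp(x)\phi$ and $\exp(y)\gamma$ commute provided that
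\[ \Phi(x,y)=\log\bigl(\exp(x)\exp(\phi y)\exp(-\gamma x)\exp(-y)\bigr) \]
is zero. The map $\Phi$ is given near $0$ by a convergent power series with values in $D(\lie)^{\out}$, and its linear term is $\partial$. By the implicit function theorem, there is a power series $z(u)=O(u^2)$ with coefficients in $D(\lie)^{\out}$, converging on a small closed polydisc $S$ with coordinates $u_i$, such that
\[ (x(u),y(u))=\sum_iu_i\cdot(x_i,y_i)+\sigma(z(u)) \]
satisfies $\Phi(x(u),y(u))=0$.

The operator $\exp(y(u))\gamma$ generates a continuous action of $\Gamma$. Indeed, embed $G$ in a matrix group, and shrink $S$ so that $\exp(y(u))\equiv1\bmod p$ on $P\times S$. Modulo a given power of $p$, this matrix has finitely many translates by $\Gamma$, and they generate a finite $p$-group. Hence $(\exp(y(u))\gamma)^{p^j}=g_j\gamma^{p^j}$ with $g_j\to1$.

By \S\ref{secrem}, the operators $\exp(x(u))\phi$ and $\exp(y(u))\gamma$ define a family $D_S(M)$ of $(\phi,\Gamma)$-modules over $S$. The underlying bundles on $A^I$ have not changed. If $u\in S(E)$, then $M\mapsto D_u(M)[1/t]$ is thus an exact tensor functor, and it comes from a map
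\[ \rho_u:\Pi_K\to G. \]
The image of $\rho_u$ meets every component, because $D_u(M)=D(M)$ if $M$ is a representation of $\pi_0(G)$. Write $\lie_u$ for $k\otimes_E\lie$ with the action of $\Pi_K$ given by $\rho_u$.

In the same way, a tangent vector $v\in T_uS$ gives a lift $(1+\varepsilon c_v)\rho_u$ of $\rho_u$ to the dual numbers, where $c_v\in Z^1(\Pi_K,\lie_u)$. The class of $c_v$ is that of the cocycle formed by the logarithmic derivatives of $\exp(x(u))$ and $\exp(y(u))$ along $v$. These derivatives define an $\OO(S)$-linear map $\kappa$ from the vector fields on $S$ to $H^1(D_S(\lie))$.

We use the following results of \cite{KPX14} (theorems 4.4.3, 4.4.5 and 6.2.14). The Herr complex of a family over an affinoid is perfect, in degrees $0$ to $2$, and its formation commutes with derived base change. Up to a line bundle on the base, a family of rank $1$ is the module $\RR(\delta)$ attached to a continuous character $\delta$ of $K^\times$. We say that a property holds for \emph{very general} $u$ if it holds outside a meagre subset of $S(E)$.

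\begin{prop}\label{ks}
For very general $u$, the classes of the $c_v$ span $H^1(\Pi_K,\lie_u)$.
\end{prop}

\begin{proof}
Fix $m\geq0$. By proposition \ref{base}, $H^2(t^{-m}D_S(\lie))$ vanishes on a Zariski neighbourhood of $0$, on which $H^1(t^{-m}D_S(\lie))$ therefore commutes with base change. By the same proposition and the choice of the $(x_i,y_i)$, the map from $T_uS$ to $H^1(t^{-m}D_u(\lie))$ induced by $\kappa$ is surjective for $u=0$. By Nakayama's lemma, it is surjective outside the zeros of a non-zero function on $S$. We conclude by taking the limit over $m$.
\end{proof}

\begin{prop}\label{sard}
Let $X$ be a rigid space over $E$ that is a countable union of affinoids, and let $\pi:X\to S$ be a morphism. For very general $u$, the tangent map of $\pi$ is surjective at every point of $X(k)$ above $u$.
\end{prop}

\begin{proof}
By noetherian induction, the points of $X$ are covered by countably many smooth locally closed subspaces, on each of which the restriction of $\pi$ has constant rank. There is nothing to prove where this rank is $\dim S$. Elsewhere, the constant rank theorem shows that each point has a neighbourhood whose image lies in the zeros of a non-zero function on a small polydisc in $S$, over a finite extension of $E$. Such a set meets $S(E)$ in a nowhere dense subset. Countably many of these neighbourhoods suffice, since $X(k)$ is second countable.
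\end{proof}

\begin{prop}\label{lines}
Let $(M,Y)$ be one of the pairs of proposition \ref{tests}. For very general $u$, for every $\ell\in Y(k)$ fixed by $\rho_u$ and for every $v\in T_uS$, the image of $c_v$ in $H^1(\Pi_K,T_\ell Y)$ is zero.
\end{prop}

\begin{proof}
Choose a $G$-equivariant polynomial map $q:M\to M'$, homogeneous of some degree $j$, that defines the subscheme $Y$. For an affinoid algebra $B$, let $X(B)$ be the set of triples $(u,\delta,s)$, where $u\in S(B)$, where $\delta:K^\times\to B^\times$ is a continuous character, and where $s\in H^0(D_u(M)(\delta^{-1}))$ satisfies $q(s)=0$ in $H^0(D_u(M')(\delta^{-j}))$. The pairs $(u,\delta)$ form a rigid space that is a countable union of affinoids. Over each of these affinoids, each of the two $H^0$ is, after any base change, the kernel of a fixed map of vector bundles. Hence $X$ is a rigid space to which proposition \ref{sard} applies. Take $u$ as in that proposition.

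The line $\ell$ is a sub-object of rank $1$ of $D_u(M)[1/t]$, defined over a finite extension of $E$. Its intersection with $D_u(M)$ is of the form $\RR(\delta)$, and this gives a point $(u,\delta,s)$ of $X(k)$. The vector $v$ lifts to a tangent vector at this point. After inverting $t$ and applying the fibre functor, this tangent vector becomes a free $k[\varepsilon]$-submodule of rank $1$ of $k[\varepsilon]\otimes_EM$, which lifts $\ell$, is killed by $q$, and is stable under $(1+\varepsilon c_v)\rho_u$. In other words, $(1+\varepsilon c_v)\rho_u$ fixes an element of $T_\ell Y\subset Y(k[\varepsilon])$. This says that the image of $c_v$ is a coboundary.
\end{proof}

\begin{proof}[Proof of theorem \ref{reductive}]
By Baire's theorem, there is $u\in S(E)$ that satisfies proposition \ref{ks}, as well as proposition \ref{lines} for all the pairs $(M,Y)$. Suppose that the image $G'$ of $\rho_u$ is not $G$, and take $\ell$ and $N$ as in proposition \ref{tests}. The map $H^1(\Pi_K,\lie_u)\to H^1(\Pi_K,N)$ factors through $H^1(\Pi_K,T_\ell Y)$, and it is therefore zero. By theorem \ref{euler}, this map is surjective and its target has dimension at least $d\cdot\dim N>0$. This contradiction shows that $\rho_u$ is surjective.
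\end{proof}

\section{Proofs of the main theorems}

We can now put the pieces together. Let $G$ be an algebraic group with unipotent radical $U$. By lemma 5.11 of \cite{BS64}, the reductive group $G/U$ has a finite subgroup $H$ that meets every component.

\begin{proof}[Proof of theorem A]
If $G$ is $(d+1)$-generated, then so is $\pi_0(G)$. If $G$ occurs over $K$, then $\pi_0(G)$ is again $(d+1)$-generated, by theorem \ref{tamenec}. We can therefore assume that $\pi_0(G)$ is $(d+1)$-generated. By proposition \ref{redgen}, so is $G/U$.

Take $H$ minimal. Any lifts of the generators of $\pi_0(G)$ then generate $H$, and the kernel of $H\to\pi_0(G)$ lies in the Frattini subgroup of $H$, so that it is nilpotent. Its Sylow $p$-subgroup is thus a normal Sylow subgroup of $H$. It has a complement by the Schur--Zassenhaus theorem, and by minimality this complement is $H$. Hence $H$ has order prime to $p$, and it occurs over $K$ by theorem \ref{tamecons}. By theorem \ref{reductive}, $G/U$ occurs over $K$. The theorem now results from corollary \ref{unip}.
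\end{proof}

\begin{proof}[Proof of theorem B]
We can assume that $K$ contains $\mu_{2p}$, so that the fields $K(\mu_{p^n})$ are the layers of $K_\infty/K$. By theorems \ref{allfinite} and \ref{reductive}, $G/U$ occurs over $K_n$ for $n\gg0$. An algebraic group over $k$ has a finitely generated dense subgroup, so that $G$ is $([K_n:\Qp]+1)$-generated for $n\gg0$. We conclude by corollary \ref{unip}.
\end{proof}

Recall that by Kedlaya's slope filtration theorem, a $(\phi,\Gamma)$-module $D$ such that $D[1/t]$ is irreducible is pure, and that it comes from a $p$-adic representation if its slope is $0$ (see \S1 of \cite{BDM}).

\begin{proof}[Proof of theorem C]
For (1), let $D[1/t]$ be the object given by $\Pi_K\to G\subset\SL_n$. Its determinant is trivial, so that $\det D$ is a fractional ideal in $\RR[1/t]$. On a fundamental annulus, $\Gamma$ has $d$ orbits on the zeros of $t$, and $\det D$ is determined by its orders along them. After replacing $D$ by $t^{-m}D$, these orders are all $\leq0$. Take a zero $z$ of $t$. Its stabilizer in $\Gamma$ is abelian, and for $E$ large it preserves a hyperplane in the fibre of $D$ at $z$. The sections whose values along the orbit of $z$ lie in the translates of this hyperplane form a sub $(\phi,\Gamma)$-module. Passing to it increases the order of $\det D$ along this orbit by $1$, and leaves the other orders unchanged. We can thus arrange that $\det D=\RR$. The module $D$ is then pure of slope $0$.

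For (2), apply the construction of \S\ref{secred} with $H=\{1\}$, and take $u$ such that $\rho_u$ is surjective. Here $M\mapsto D_u(M)$ is a tensor functor even before inverting $t$. If $M$ is irreducible, then $D_u(M)$ is pure. We have $\det D_S(M)=\RR(\delta)$ with $\delta:K^\times\to\OO(S)^\times$. A unit on a polydisc has constant absolute value, so that the slope of $D_u(M)$ is that of $D_0(M)$, namely $0$. Hence $D_u$ is a tensor functor from the representations of $G$ to the $p$-adic representations of $G_K$, and this gives $\rho$.
\end{proof}

Let us conclude with the icosahedral example. Take $p\geq7$, and let $G\subset\SL_2$ be the binary icosahedral group. It is irreducible, has order $120$, and is generated by two elements. By theorems A and C, it is the monodromy group of a $2$-dimensional representation $V$ of $G_{\Qp}$. The first non-constant invariant of $G$ has degree $12$, so that $\dcris(\Sym^{12}V)^{\phi=1}\neq0$. If $0<j<12$, then $G$ stabilizes no line in $\Sym^j$, because it is perfect. An eigenvector of $\phi$ in $\dcris(\Sym^jV\otimes\eta)$ would give such a line, and hence this space is zero for every character $\eta$. Since $G$ is not solvable, proposition \ref{restr} shows that $V$ is not potentially trianguline.

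\end{document}
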